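\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tran}{T}
\DeclareMathOperator{\ort}{O}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}
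 {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Automorphic maps of finite multiplicity]{Automorphic quasiregular maps of finite multiplicity and badly approximable screw motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a discrete group of orientation preserving isometries of $\R^n$, $n \geq 3$. We show that there is a nonconstant $\Gamma$-automorphic quasiregular map from $\R^n$ into a closed manifold with finite multiplicity in a fundamental cell if and only if either $\dim \Gamma \in \{0, n-1, n\}$, or $\dim \Gamma = n-2$ and the rotation angles of $\Gamma$ are badly approximable. The second alternative disproves a conjecture of Kangasniemi in every dimension $n \geq 3$. The obstruction comes from a sharp lower bound for the multiplicity of automorphic maps in balls, which also gives the optimal rate in Martio's theorem on periodic maps.
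\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected oriented Riemannian $n$-manifold and let $K \geq 1$. A \emph{$K$-quasiregular} map $f \colon \R^n \to M$ is a continuous map of class $W^{1,n}_{\mathrm{loc}}$ satisfying $\abs{Df}^n \leq K J_f$ almost everywhere. Its \emph{multiplicity} in a set $A$ is $N(f, A) = \sup_{y \in M} \#(A \cap f^{-1}\{y\})$. Throughout, $n \geq 3$, and closed manifolds are connected, oriented, Riemannian and $n$-dimensional.

Let $\Gamma$ be a discrete subgroup of the isometry group $E(n)$ of $\R^n$. We write its elements as $\gamma(x) = \ort(\gamma)x + \tran(\gamma)$, its translation subgroup as $\Gamma_T$, and the rank of a free abelian subgroup of finite index as $\dim \Gamma$. The map $f$ is \emph{$\Gamma$-automorphic} if it is constant on the orbits of $\Gamma$, and \emph{strongly $\Gamma$-automorphic} if its nonempty fibres are exactly the orbits. The multiplicity of an automorphic map in a fundamental cell is the supremum of the number of orbits in a fibre. We denote it by $N(f, \R^n/\Gamma)$.

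Martio \cite{Martio1975} proved, using a path lifting construction of Rickman \cite{Rickman1975}, that a quasiregular map into $\R^n$ or $\S^n$ whose periods span a space of dimension between $1$ and $n-2$ has infinite multiplicity in a period strip. Kangasniemi extended this to groups with rotations. Part (2) below is due to Eriksson-Bique.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{Kangasniemi}}]\label{thm:known}
Let $f \colon \R^n \to M$ be a nonconstant $\Gamma$-automorphic quasiregular map into a closed manifold, and let $k = \dim \Gamma$. Then $N(f, \R^n/\Gamma) = \infty$ in each of the following cases:
\begin{enumerate}
\item $0 < k < n$ and $(\dim \Gamma_T)/k > 1/(n-k)$;
\item $0 < k < n-2$.
\end{enumerate}
\end{thm}

It is conjectured in \cite{Kangasniemi} that the conclusion holds whenever $0 < k \leq n-2$. What Theorem \ref{thm:known} leaves open is the case $k = n-2$, $\dim \Gamma_T \leq k/2$, which includes the irrational screw motions of $\R^3$. We show that the conjecture is false, and that the answer in this case is arithmetic.

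\begin{defn}\label{def:bad}
A discrete group $\Gamma \leqslant E(n)$ of dimension $n-2$ is \emph{badly approximable} if there is $b > 0$ such that
\[
\norm{\ort(\gamma) - \id} \, \abs{\tran(\gamma)}^{n-2} \geq b
\]
for every $\gamma \in \Gamma$ of infinite order.
\end{defn}

Our first main result determines all the groups that admit a map of finite multiplicity.

\begin{thm}\label{thm:classification}
For a discrete group $\Gamma \leqslant E(n)$, the following are equivalent.
\begin{enumerate}
\item There is a nonconstant $\Gamma$-automorphic quasiregular map $f$ from $\R^n$ into some closed manifold with $N(f, \R^n/\Gamma) < \infty$.
\item There is such a map into $\S^n$.
\item The group $\Gamma$ preserves orientation, and either $\dim \Gamma \in \{0, n-1, n\}$, or $\dim \Gamma = n-2$ and $\Gamma$ is badly approximable.
\end{enumerate}
\end{thm}

Existence in dimensions $0$, $n-1$ and $n$ follows from classical constructions. The new examples are the following. Here an \emph{axis} of $\Gamma$ is an invariant affine subspace on which $\Gamma$ acts cocompactly; see Section \ref{sect:isometries}.

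\begin{thm}\label{thm:construction}
Let $\Gamma \leqslant E(n)$ be an orientation preserving, badly approximable group of dimension $n-2$ with axis $V$. Then there is a $\Gamma$-automorphic quasiregular map $f \colon \R^n \to \R^n$ such that $N(f, \R^n/\Gamma) \leq 2^{n-2}$ and
\[
\abs{f(x)} = \exp\bigl( d(x,V)^{\frac{n-2}{n-1}} \bigr) \qquad \text{whenever } d(x,V) \geq 1.
\]
If $n = 3$ and $\Gamma$ is not abelian, then $f$ is strongly automorphic.
\end{thm}

For example, given $\theta \in \R^{n-2}$, let $\Gamma_\theta$ act on $\R^{n-2} \times \C$ by
\[
(v, z) \mapsto (v + \ell, e^{2\pi i \theta \cdot \ell} z), \qquad \ell \in \Z^{n-2}.
\]
This group is badly approximable if and only if $d(\theta \cdot \ell, \Z) \geq c \abs{\ell}^{-(n-2)}$ for some $c > 0$ and all $\ell \neq 0$, which is the usual notion for linear forms. Such $\theta$ form a set of measure zero and full Hausdorff dimension \cite{Schmidt}. Perron's example $\theta_j = 2^{j/(n-1)}$ is one of them: the field norm of $\ell_0 + \theta \cdot \ell$ is a nonzero integer, and its other $n-2$ conjugates are $O(\abs{\ell})$ when $\ell_0$ is the integer nearest to $-\theta \cdot \ell$. Thus the conjecture holds for almost every $\Gamma_\theta$, but has explicit counterexamples in every dimension.

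We can also say exactly when multiplicity one occurs.

\begin{cor}\label{cor:strong}
Let $\Gamma \leqslant E(n)$ be discrete with $0 < \dim \Gamma \leq n-2$. There is a strongly $\Gamma$-automorphic quasiregular map from $\R^n$ into a closed manifold if and only if $n = 3$ and $\Gamma$ is orientation preserving, badly approximable and not abelian.
\end{cor}

One such group is generated by $(v,z) \mapsto (v+1, e^{2\pi i \sqrt{2}} z)$ and $(v,z) \mapsto (-v, \bar z)$. Hence the restriction $\dim \Gamma \in \{0, n-1, n\}$ for Latt\`es triples in \cite[Corollary 1.6]{Kangasniemi} is not a consequence of strong automorphicity alone.

\medskip

Our second main result is the estimate behind the obstruction. For $\dim \Gamma \geq 1$, put
\[
\delta_\Gamma(x) = \min \{ \abs{\gamma(x) - x} : \gamma \in \Gamma \text{ has infinite order} \}.
\]

\begin{thm}\label{thm:growth}
Let $\Gamma \leqslant E(n)$ be discrete with $\dim \Gamma \geq 1$, and let $f \colon \R^n \to M$ be a nonconstant $\Gamma$-automorphic $K$-quasiregular map into a closed manifold. If $\delta_\Gamma \leq \delta$ on $B(x_0, R)$, then
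\[
N(f, B(x_0, 3R)) \geq c \, (R/\delta)^{n-1},
\]
where $c = c(K, M) > 0$.
\end{thm}

This turns the qualitative conclusion of Theorem \ref{thm:known} into a rate. Fix an axis $V$, and let $\nu_f(r)$ be the largest number of orbits within distance less than $r$ from $V$ that lie in one fibre of $f$.

\begin{cor}\label{cor:rates}
Let $f$ and $\Gamma$ be as in Theorem \ref{thm:growth}, with $k = \dim \Gamma \leq n-2$, and let $p = \lfloor (n-k)/2 \rfloor$. There is $c = c(K, M, \Gamma, V) > 0$ for which the following hold.
\begin{enumerate}
\item If $\Gamma$ contains a nontrivial translation, then $\nu_f(r) \geq c r^{n-1-k}$ for $r \geq 1$.
\item If $k \leq n-3$, then $\nu_f(r) \geq c r^{\alpha}$ for $r \geq 1$, where
\[
\alpha = \frac{k(n-1-k-p)}{k+p} > 0.
\]
\item If $k = n-2$ and $N = N(f, \R^n/\Gamma)$ is finite, then $\Gamma$ is badly approximable, with $b = c/N$.
\end{enumerate}
\end{cor}

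Theorem \ref{thm:growth} is sharp up to the constant, both for Zorich maps and for the maps of Theorem \ref{thm:construction}. The exponent in (1) is optimal for every group of translations. These claims are checked in Section \ref{sect:obstruction}. We do not know whether the exponent in (2) is optimal. Growth estimates for maps with $n-1$ or $n$ independent periods go back to Martio and Srebro \cite{MartioSrebro}; see also Drasin and Sastry \cite{DrasinSastry}.

The proof of Theorem \ref{thm:growth} does not use Rickman's construction. It combines Martio's capacity inequality \cite{Martio1970} with an $L^1$ Poincar\'e inequality, at a scale in the target chosen by L\'evy's concentration function.

For Theorem \ref{thm:construction}, we view $\R^n/\Gamma$, or a double cover of it, as a family of flat tori around the axis. After rescaling, these tori stay in a compact family when $\Gamma$ is badly approximable. This is an instance of Dani's correspondence \cite{Dani}. The same geometry appears in Erlandsson's work on screw motions of bounded type \cite{Erlandsson}, and in the study of warped cones by Kim \cite{Kim} and by Kielak and Sawicki \cite[Appendix]{Sawicki}. The latter contains a coarse, level by level counterpart of our three-dimensional example. The remaining difficulty is that the bases in which the tori look bounded change infinitely often. We overcome it by showing that the branched cover $\T^{n-1} \to \S^{n-1}$ underlying Zorich's map \cite{Zorich} is invariant under $SL_{n-1}(\Z)$ up to deformation through branched covers. A general deformation theory for cubical branched covers has been developed by Pankka and Wu \cite{PankkaWu}; our argument is independent of it and reduces to an isotopy of the $2$-sphere.

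\subsection{Structure of this paper}

Section \ref{sect:isometries} contains the facts on discrete groups. The obstruction occupies Sections \ref{sect:local}--\ref{sect:obstruction}, where we prove two local estimates, Theorem \ref{thm:growth}, and Corollary \ref{cor:rates}. The deformation result is in Section \ref{sect:deformation}, and Theorem \ref{thm:construction} is proved in Section \ref{sect:construction}. Section \ref{sect:classification} completes the proofs of Theorem \ref{thm:classification} and Corollary \ref{cor:strong}.

\section{Euclidean isometries}\label{sect:isometries}

We use Bieberbach's structure theorem in the following form; see \cite[Section 5.4]{Ratcliffe}.

\begin{thm}\label{thm:bieberbach}
Let $\Gamma \leqslant E(n)$ be discrete of dimension $k$. There are a $\Gamma$-invariant affine subspace $V$ of dimension $k$ and a finite index subgroup $G \cong \Z^k$ that acts faithfully on $V$ as a lattice of translations.
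\end{thm}

By an axis we mean any subspace $V$ as in this theorem. We choose coordinates with $V = \R^k \times \{0\}$. Then
\begin{equation}\label{eq:count}
\#\{\gamma \in \Gamma : \abs{\tran(\gamma)} \leq r\} \leq C r^k, \qquad r \geq 1;
\end{equation}
see \cite[Lemma 2.8]{Kangasniemi}. Point stabilizers are finite, so an element of infinite order has no periodic points. By \eqref{eq:count}, $\abs{\tran(\gamma)}$ is therefore bounded away from zero on such elements. Moving the origin changes $\abs{\tran(\gamma)}$ by a bounded amount, so whether $\Gamma$ is badly approximable does not depend on the coordinates. We also note that
\begin{equation}\label{eq:displacement}
\abs{\gamma(x) - x} \leq \abs{\tran(\gamma)} + \norm{\ort(\gamma) - \id}\,\abs{x}.
\end{equation}

\subsection{Short displacements}

The next lemma combines Dirichlet's box principle with simultaneous diagonalization, which was brought into this problem by Eriksson-Bique \cite[Section 10]{Kangasniemi}.

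\begin{lemma}\label{lem:dirichlet}
Let $1 \leq k \leq n-2$ and $p = \lfloor (n-k)/2 \rfloor$. For $r \geq 1$, we have $\delta_\Gamma \leq C r^{p/(k+p)}$ on $B(0,r)$, where $C$ is independent of $r$.
\end{lemma}

\begin{proof}
Let $g_1, \dots, g_k$ be a basis of $G$. The maps $\ort(g_i)$ commute and fix $V$ pointwise, so $V^\perp$ is an orthogonal sum of invariant lines and planes. Hence the maps $\ort(g_i^2)$ lie in a $p$-dimensional torus of rotations. Let $L \geq 1$ be an integer. Among the $(L+1)^k$ elements $g_1^{2\ell_1} \cdots g_k^{2\ell_k}$ with $0 \leq \ell_i \leq L$, two have orthogonal parts within $C L^{-k/p}$ of each other. Their quotient $g$ has infinite order, $\abs{\tran(g)} \leq CL$, and $\norm{\ort(g) - \id} \leq C L^{-k/p}$. Take $L = \lceil r^{p/(k+p)} \rceil$ and apply \eqref{eq:displacement}.
\end{proof}

\subsection{Badly approximable groups}\label{subsect:bad}

In this subsection, $\Gamma$ is orientation preserving and badly approximable. We write $k = n-2$, $m = n-1$ and $\R^n = \R^k \times \C$. Each element of $\Gamma$ has the form $(v,z) \mapsto (Av + w, Qz)$ with $A \in O(k)$, $Q \in O(2)$ and $\det A = \det Q$. Let $\Gamma_0$ be the subgroup on which $A = \id$. It contains $G$, and its elements are the maps
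\[
g_{w,\phi}(v,z) = (v + w, e^{i\phi} z)
\]
that belong to $\Gamma$. Let $\iota(v,z) = (-v, \bar z)$.

\begin{lemma}\label{lem:structure}
Either $\Gamma = \Gamma_0$, or $m$ is even and, after a translation along $V$ and a rotation of $\C$, we have $\Gamma = \Gamma_0 \cup \iota\Gamma_0$. The group $\Gamma$ is abelian exactly in the first case.
\end{lemma}

\begin{proof}
Let $\gamma \in \Gamma$ have linear part $(A, Q)$, and put $\eps = \det Q$. For $g = g_{w,\phi} \in \Gamma_0$ we have $\gamma g \gamma^{-1} = g_{Aw, \eps\phi}$. Thus $\gamma g \gamma^{-1} g^{-\eps}$ is the translation by $Aw - \eps w$. A badly approximable group has no nontrivial translations, and the vectors $w$ span $\R^k$, so $A = \eps \id$.

It follows that $\Gamma_0$ is the kernel of $\gamma \mapsto \det Q$. If $\gamma \notin \Gamma_0$, then $(-1)^k = \det A = -1$, so $m$ is even. Moreover, $\gamma(v,z) = (w - v, e^{i\psi}\bar z)$ for some $w$ and $\psi$, and the stated change of coordinates turns $\gamma$ into $\iota$. Finally, $\Gamma_0$ is abelian and conjugation by $\iota$ inverts its elements.
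\end{proof}

The set $\Lambda = \{(w, \phi) : g_{w,\phi} \in \Gamma_0\}$ is a discrete subgroup of $\R^m$. It contains $(0, 2\pi)$ and its projection spans $\R^k$, so it is a lattice. Its intersection with the last coordinate axis is generated by $(0, 2\pi/q)$ for an integer $q \geq 1$. Extending this vector to a basis gives
\begin{equation}\label{eq:P}
\Lambda = P\Z^m, \qquad P = \begin{pmatrix} S & 0 \\ \vartheta^{\top} & 2\pi/q \end{pmatrix}, \qquad \det S > 0.
\end{equation}
For $r \geq 1$ and integers $j \geq 1$, define
\[
P_r = r^{-1/m} \diag(1, \dots, 1, r) P, \qquad r_j = j^{m/(m-1)}.
\]

\begin{lemma}\label{lem:bases}
There are $U_j \in SL_m(\Z)$, $j \geq 1$, with $U_1 = \id$, such that
\begin{enumerate}
\item the matrices $P_r U_j^{-1}$ and their inverses are bounded, uniformly in $j$ and $r \in [r_j, r_{j+1}]$;
\item the matrices $W_j = U_{j+1} U_j^{-1}$ take only finitely many values.
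\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell \in \Z^m \setminus \{0\}$ and $P\ell = (w, \phi)$. If $w = 0$, then $\abs{P_r \ell} \geq \abs{\phi} \geq 2\pi/q$. Otherwise $g_{w,\phi}$ has infinite order, and since $m = k+1$,
\[
\abs{P_r \ell}^m \geq \bigl(r^{-1/m}\abs{w}\bigr)^k \, r^{1-1/m}\abs{\phi} = \abs{w}^k \abs{\phi} \geq \abs{w}^k \abs{e^{i\phi} - 1} \geq b.
\]
So the lattices $P_r\Z^m$ have the fixed covolume $\det P$, and their nonzero vectors are bounded away from zero. By Mahler's compactness criterion \cite[Chapter V]{Cassels}, they have bases of uniformly bounded length. That is, there are $U_j \in SL_m(\Z)$ for which the matrices $A_j = P_{r_j} U_j^{-1}$ are bounded, and we may take $U_1 = \id$. Since $\det A_j$ is constant, the inverses are bounded too.

As $r_{j+1}/r_j \leq 4$, the matrices $P_r P_{r_j}^{-1}$ and their inverses are bounded for $r \in [r_j, r_{j+1}]$. This gives (1). The integer matrices $W_j = A_{j+1}^{-1} P_{r_{j+1}} P_{r_j}^{-1} A_j$ are bounded, which gives (2).
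\end{proof}

\section{Local estimates}\label{sect:local}

In this section and the next, $f$, $\Gamma$ and $M$ are as in Theorem \ref{thm:growth}, and $c, C > 0$ denote constants depending only on $K$ and $M$. By Reshetnyak's theorem, $f$ is open and discrete; for this and other standard facts, see \cite{RickmanBook}.

Fix $t_0 > 0$ so that, for each $y \in M$, orientation preserving normal coordinates give a $2$-bilipschitz map $\varphi_y \colon B_M(y, 4t_0) \to B(0, 4t_0)$. Then $\abs{\varphi_y(y')} = d(y, y')$, balls of radius $t \leq 4t_0$ have volume comparable to $t^n$, and $M \setminus \overline{B}_M(y,t)$ is connected for $t \leq t_0$.

We need two facts on the conformal capacity of condensers. The first is Martio's inequality \cite{Martio1970}, \cite[Section II.10]{RickmanBook}. If $h \colon \Omega \to \R^n$ is a nonconstant quasiregular map with inner dilatation $K_I(h)$, and $A \subset \Omega$ is a compact set in which every point of $h(A)$ has at least $q$ preimages, then
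\begin{equation}\label{eq:martio}
\capa(h(\Omega), h(A)) \leq \frac{K_I(h)}{q} \capa(\Omega, A).
\end{equation}
This also follows from V\"ais\"al\"a's inequality and path lifting \cite[II.9.1, II.3.2]{RickmanBook}. The second is the Gr\"otzsch estimate \cite[Section 7]{Vuorinen}. If a continuum $A'$ in the unit ball $B^n$ contains $0$ and $z \neq 0$, then
\begin{equation}\label{eq:grotzsch}
\capa(B^n, A') \geq \omega_{n-1} \bigl(\log (\lambda_n/\abs{z})\bigr)^{1-n},
\end{equation}
where $\lambda_n \geq 4$ is a dimensional constant and $\omega_{n-1}$ is the area of $\S^{n-1}$.

The following Schwarz lemma is the only place in the proof of Theorem \ref{thm:growth} where the group is used. What matters is that its exponent exceeds $n$.

\begin{lemma}\label{lem:schwarz}
Suppose that $\delta_\Gamma(x) \leq 1$, $0 < t \leq t_0$, $s \geq 1$, and $f(B(x,s)) \subset B_M(f(x), t)$. Then
\[
d(f(x'), f(x)) \leq C t s^{-n-1} \qquad \text{for all } x' \in B(x,1).
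\]
\end{lemma}

\begin{proof}
The map $h = t^{-1} \varphi_{f(x)} \circ f \colon B(x,s) \to B^n$ satisfies $h(x) = 0$ and $K_I(h) \leq K'$, where $K' = (4^n K)^{n-1}$. Let $q = \lceil K'(n+1)^{n-1} \rceil$. The claim is trivial for $s \leq q$, so assume $s > q$.

Choose $\gamma \in \Gamma$ of infinite order with $\abs{\gamma(x) - x} \leq 1$. Since $\abs{\gamma^j(x) - x} \leq j$, the set
\[
A = \bigcup_{j=0}^{q-1} \gamma^j \overline{B}(x,1)
\]
lies in $\overline{B}(x,q)$. Its image is the continuum $h(\overline{B}(x,1))$. As $\gamma$ has no periodic points, every point of this image has at least $q$ preimages in $A$. If $h(x') \neq 0$, then \eqref{eq:grotzsch}, \eqref{eq:martio} and the monotonicity of capacity give
\[
\Bigl(\log \frac{\lambda_n}{\abs{h(x')}}\Bigr)^{1-n} \leq \frac{K'}{q} \Bigl(\log \frac{s}{q}\Bigr)^{1-n} \leq \Bigl((n+1) \log \frac{s}{q}\Bigr)^{1-n}.
\]
Hence $\abs{h(x')} \leq \lambda_n (q/s)^{n+1}$.
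\end{proof}

When the inclusion in Lemma \ref{lem:schwarz} fails, $f$ covers a definite part of the target ball.

\begin{lemma}\label{lem:energy}
Suppose that $0 < t \leq t_0$, $s > 0$, $y = f(x)$, and $f(B(x,s)) \not\subset B_M(y,t)$. Then
\[
\int_{B(x,2s) \cap f^{-1}B_M(y,t)} J_f \geq c t^n.
\]
\end{lemma}

\begin{proof}
The sets $\Omega_1 = B_M(y, t/3)$ and $\Omega_2 = M \setminus \overline{B}_M(y, 2t/3)$ are connected, and both meet $f(B(x,s))$. Suppose that $f(\partial B(x,\rho))$ misses $\Omega_i$ for some $i$ and some $\rho \in (s, 2s)$. Since $f$ is open, $\partial f(B(x,\rho)) \subset f(\partial B(x,\rho))$, and so $\Omega_i \subset f(B(x,\rho))$. The set $\Omega_i \cap B_M(y,t)$ has volume at least $ct^n$, and the claim follows from the area formula.

Otherwise the function $v = \min\{d(f(\cdot), y), t\}$ has oscillation at least $t/3$ on each sphere $\partial B(x,\rho)$, $s < \rho < 2s$. By the Sobolev embedding on spheres,
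\[
(t/3)^n \leq \bigl(\osc_{\partial B(x,\rho)} v\bigr)^n \leq C \rho \int_{\partial B(x,\rho)} \abs{\nabla v}^n
\]
for almost every such $\rho$. Dividing by $\rho$ and integrating gives $\int_{B(x,2s)} \abs{\nabla v}^n \geq c t^n$. Almost everywhere, $\abs{\nabla v}^n \leq K J_f$, and $\nabla v = 0$ outside $f^{-1}B_M(y,t)$. The claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm:growth}}\label{sect:growth}

We find a function of $f$ that separates two large parts of the ball. Its total variation is then at least $cR^{n-1}$, while the two lemmas above bound its variation at unit scale by the multiplicity.

\begin{customthm}{\ref{thm:growth}}
Let $\Gamma \leqslant E(n)$ be discrete with $\dim \Gamma \geq 1$, and let $f \colon \R^n \to M$ be a nonconstant $\Gamma$-automorphic $K$-quasiregular map into a closed manifold. If $\delta_\Gamma \leq \delta$ on $B(x_0, R)$, then $N(f, B(x_0, 3R)) \geq c (R/\delta)^{n-1}$, where $c = c(K,M) > 0$.
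\end{customthm}

\begin{proof}
After a similarity, $x_0 = 0$ and $\delta = 1$. Write $B = B(0,R)$ and $N = N(f, B(0,3R))$. We may assume $N < \infty$, and since $N \geq 1$, also $R \geq 1$. Lebesgue measure is denoted by $\abs{\cdot}$.

\emph{Step 1: the scale in the target.} Let
\[
Q(t) = \sup_{a \in M} \frac{\abs{B \cap f^{-1}B_M(a,t)}}{\abs{B}}.
\]
The fibres of $f$ are null sets and $M$ is compact, so $Q(t) \to 0$ as $t \to 0$. Let $t$ be the largest of the numbers $2^{-j}t_0$, $j \geq 0$, with $Q(2t) \leq 1/2$. If $t = t_0$, then $Q(t) \geq c$, because $M$ is covered by $C$ balls of radius $t_0$. If $t < t_0$, then $Q(4t) > 1/2$, and again $Q(t) \geq c$, because each ball of radius $4t$ is covered by $C$ balls of radius $t$. Thus there is $a \in M$ with
\[
\abs{B \cap f^{-1}B_M(a,t)} \geq c\abs{B}, \qquad \abs{B \cap f^{-1}B_M(a,2t)} \leq \abs{B}/2.
\]
Define $E = B \cap f^{-1}B_M(a,2t)$ and
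\[
u = \max\bigl\{0, \min\{1, 2 - d(f(\cdot), a)/t\}\bigr\}, \qquad w(x) = \sup_{x' \in B(x,1)} \abs{u(x') - u(x)}.
\]

\emph{Step 2: a lower bound for $\int_E w$.} Since $u = 1$ on $f^{-1}B_M(a,t)$ and $u = 0$ on $B \setminus E$,
\[
c R^{2n} \leq \int_B \int_B \abs{u(x) - u(x')} \dd x' \dd x.
\]
Let $L = \lceil 2R \rceil$ and substitute $x' = x + Lh$, where $\abs{h} < 1$. Split the difference into $L$ steps along the segment from $x$ to $x'$, which lies in $B$. The substitution contributes the factor $L^n$, and so the right hand side is at most
\[
L^{n+1} \iint_{\{x, x' \in B \,:\, \abs{x - x'} < 1\}} \abs{u(x) - u(x')} \dd x' \dd x.
\]
This integrand vanishes unless $x \in E$ or $x' \in E$. By symmetry, we get
\begin{equation}\label{eq:lower}
c R^{n-1} \leq \int_E w.
\end{equation}

\emph{Step 3: an upper bound for $\int_E w$.} For $1 \leq s \leq R$, consider the increasing family of sets
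\[
E_s = \{ x \in E : f(B(x,s)) \not\subset B_M(f(x), t) \}.
\]
Take a maximal $4s$-separated subset $\{x_1, \dots, x_l\}$ of $E_s$. The balls $B(x_i, 2s)$ are disjoint and lie in $B(0,3R)$, and $B_M(f(x_i), t) \subset B_M(a, 3t)$. By Lemma \ref{lem:energy} and the area formula,
\[
l \, c t^n \leq \int_{B(0,3R) \cap f^{-1}B_M(a,3t)} J_f \leq N \vol B_M(a,3t) \leq C N t^n.
\]
The balls $B(x_i, 4s)$ cover $E_s$, so $\abs{E_s} \leq C N s^n$.

On the other hand, $\abs{u(x) - u(x')} \leq d(f(x), f(x'))/t$, so Lemma \ref{lem:schwarz} gives $w \leq C s^{-n-1}$ on $E \setminus E_s$. Also $w \leq 1$ everywhere. Choosing the integer $J$ with $2^J \leq R < 2^{J+1}$, we obtain
\[
\int_E w \leq \abs{E_1} + C \sum_{j=0}^{J-1} 2^{-j(n+1)} \abs{E_{2^{j+1}}} + C 2^{-J(n+1)} \abs{B} \leq CN.
\]
Together with \eqref{eq:lower}, this proves the theorem.
\end{proof}

\section{Multiplicity in a fundamental cell}\label{sect:obstruction}

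From now on, constants may also depend on $\Gamma$ and $V$.

\begin{proof}[Proof of Corollary \ref{cor:rates}]
If $x$ and $\gamma(x)$ lie in $B(0,r)$, then $\abs{\tran(\gamma)} < 2r$. By \eqref{eq:count}, each orbit therefore has at most $Cr^k$ points in $B(0,r)$ when $r \geq 1$, and
\begin{equation}\label{eq:ball_cell}
N(f, B(0,r)) \leq C r^k \nu_f(r).
\end{equation}
Put $\delta(r) = \sup_{B(0,r)} \delta_\Gamma$. Theorem \ref{thm:growth} with $R = r/3$ gives
\begin{equation}\label{eq:master}
\nu_f(r) \geq c \, r^{n-1-k} \delta(r)^{1-n}, \qquad r \geq 1.
\end{equation}

If $\Gamma$ contains a nontrivial translation, then $\delta(r)$ is bounded, and (1) follows. Inserting Lemma \ref{lem:dirichlet} into \eqref{eq:master} gives the exponent
\[
n - 1 - k - \frac{(n-1)p}{k+p} = \frac{k(n-1-k-p)}{k+p}.
\]
Since $n - 1 - k - p = \lceil (n-k)/2 \rceil - 1$ is positive for $k \leq n-3$, we get (2).

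For (3), let $\gamma \in \Gamma$ have infinite order, and write $\tau = \abs{\tran(\gamma)}$ and $\eps = \norm{\ort(\gamma) - \id}$. By (1), $\eps > 0$. Take $r = 1 + \tau/\eps$. As $\eps \leq 2$ and $\tau$ is bounded away from zero, \eqref{eq:displacement} gives $\delta(r) \leq 2\tau + \eps \leq C\tau$. Now \eqref{eq:master} yields
\[
N \geq \nu_f(r) \geq c \, \frac{\tau}{\eps} \, \tau^{1-n} = \frac{c}{\eps \tau^{n-2}}. \qedhere
\]
\end{proof}

We now check the sharpness claims. A Zorich map has $n-1$ independent periods and finite multiplicity in a period beam \cite[I.3.3]{RickmanBook}. After a linear change of variable, its periods include any given discrete translation group $\Gamma$ of dimension $k \leq n-1$. The ball $B(0,r)$ meets $O(r^{n-1})$ beams, and the $r$-neighbourhood of $V$ meets $O(r^{n-1-k})$ beams modulo $\Gamma$. So this map has $N(f, B(0,r)) = O(r^{n-1})$ and $\nu_f(r) = O(r^{n-1-k})$.

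For the maps of Theorem \ref{thm:construction}, \eqref{eq:ball_cell} gives $N(f, B(0,r)) = O(r^{n-2})$, while Lemma \ref{lem:dirichlet} gives $(r/\delta(r))^{n-1} \geq c r^{n-2}$. Thus they too attain the bound of Theorem \ref{thm:growth}.

\section{Deformation of the Zorich cover}\label{sect:deformation}

Let $k = n-2$, $m = n-1$ and $\T^j = \R^j/\Z^j$, and let $\D$ be the closed unit disk in $\C$. We identify $\T^m$ with the boundary of $\T^k \times \D$ by $\xi = (\xi', \xi_m) \mapsto (\xi', e^{2\pi i \xi_m})$. Both $\T^m$ and $\S^m = \partial B^n$ carry the boundary orientation.

\subsection{The cover and its filling}

The group $\{\pm 1\}^m$ acts on $\T^k \times \D$ by changing the signs of the coordinates of $\T^k$ and by conjugation in $\D$. On $\T^m$, this is the action by sign changes. Let $\cG$ be the subgroup of even sign changes, which has order $2^{m-1}$.

\begin{lemma}\label{lem:filling}
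There is a Lipschitz map $F \colon \T^k \times \D \to \overline{B^n}$ such that $J_F \geq c > 0$ almost everywhere, $F^{-1}(\S^m) = \T^m$, and the fibres of $F$ are the $\cG$-orbits. The restriction $Z = F|_{\T^m} \colon \T^m \to \S^m$ also satisfies $J_Z \geq c$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\D_+$ be the closed upper half disk. The block $X = [0, 1/2]^k \times \D_+$ meets every orbit of $\{\pm 1\}^m$ exactly once. Its boundary is the union of the face $X_1 = X \cap \T^m$ and the set $X_0$ of points of $X$ fixed by one of the $m$ reflections.

The pair $(X, X_1)$ is bilipschitz equivalent to a cube with a marked face. Hence there is an orientation preserving bilipschitz map $\beta$ from $X$ onto the closed upper half of $B^n$ that takes $X_1$ onto the hemisphere and $X_0$ onto the flat base. Indeed, a bilipschitz map between the marked faces extends by coning, first to the rest of the boundary and then to the interior. The same device is used for the higher dimensional sine map \cite{BergweilerEremenko}.

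Let $\sigma$ be the reflection in the base. For $x \in X$ and $\epsilon \in \{\pm 1\}^m$, set $F(\epsilon x) = \beta(x)$ if $\epsilon \in \cG$, and $F(\epsilon x) = \sigma\beta(x)$ otherwise. This is well defined, because only points of $X_0$ have nontrivial stabilizers. These stabilizers contain reflections, so the fibres are exactly the $\cG$-orbits. On each block, $F$ is an orientation preserving bilipschitz map, and so is its restriction to the face in $\T^m$. This gives the remaining claims.
\end{proof}

\subsection{Admissible homotopies}

\begin{defn}
A Lipschitz map $H \colon \T^m \times [0,1] \to \S^m$ is an \emph{admissible homotopy} if there is $c > 0$ such that each $H_t = H(\cdot, t)$ has the following properties:
\begin{itemize}
\item[(H1)] $J_{H_t} \geq c$ almost everywhere;
\item[(H2)] every fibre of $H_t$ has at most $2^{m-1}$ points;
\item[(H3)] if $m$ is even, then $H_t(-\xi) = H_t(\xi)$, and if $m = 2$, then the fibres are exactly the sets $\{\xi, -\xi\}$.
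\end{itemize}
\end{defn}

The key step of the construction is the following.

\begin{lemma}\label{lem:homotopy}
For every $W \in SL_m(\Z)$, there is an admissible homotopy $H^W$ from $Z$ to $Z \circ W$.
\end{lemma}

We first treat a single shear in two dimensions. Let $\Sigma = \T^2/\{\pm \id\}$, with quotient map $\pi$. The surface $\Sigma$ consists of two squares glued along their boundaries, so it is bilipschitz equivalent to $\S^2$.

\begin{lemma}\label{lem:isotopy}
There is a Lipschitz map $\Phi \colon \Sigma \times [0,1] \to \Sigma$ such that the maps $\Phi_t$ are orientation preserving, uniformly bilipschitz homeomorphisms, $\Phi_0 = \id$, and $\Phi_1(\pi(x,y)) = \pi(x+y, y)$.
\end{lemma}

\begin{proof}
Let $\psi \colon \R \to \R$ be an odd Lipschitz function with $\psi(y+1) = \psi(y) + 1$. The shear $(x,y) \mapsto (x + \psi(y), y)$ is a bilipschitz homeomorphism of $\T^2$ that commutes with $-\id$, so it descends to $\Sigma$. Interpolate linearly between $\psi(y) = y$ and the function of this type that vanishes on $[-1/4, 1/4]$ and is affine on $[1/4, 3/4]$. This deforms the desired $\Phi_1$ to a bilipschitz map that is the identity on a nonempty open set.

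Project stereographically from a point of this set. The map becomes a bilipschitz homeomorphism $\id + \chi$ of $\R^2$, with $\chi$ supported in some disk $B(0,\rho)$. Alexander's isotopy \cite{Alexander1923},
\[
x \mapsto x + t\chi(x/t), \qquad 0 < t \leq 1,
\]
extended by the identity at $t = 0$, consists of uniformly bilipschitz maps equal to the identity outside $B(0,\rho)$. It is Lipschitz in $t$ with constant at most $\norm{\chi}_\infty + \rho \operatorname{Lip}(\chi)$. Concatenating the two isotopies proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:homotopy}]
Admissibility is preserved by reversal, by concatenation, and by precomposition with an element of $SL_m(\Z)$. Hence the matrices $W$ for which the claim holds form a subgroup. It therefore suffices to treat the elementary matrices, which replace $\xi_i$ by $\xi_i + \xi_j$ for some $i \neq j$. We label the coordinates so that $(i,j) = (1,2)$, and write $\xi = (\xi_1, \xi_2, \xi'')$.

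The simultaneous sign change of $\xi_1$ and $\xi_2$ belongs to $\cG$. So $Z$ factors as
\[
Z(\xi) = Y(\pi(\xi_1, \xi_2), \xi''), \qquad Y \colon \Sigma \times \T^{m-2} \to \S^m.
\]
Orient $\Sigma \times \T^{m-2}$ by the quotient map from $\T^m$, which is a local isometry outside a closed null set. Then $Y$ is Lipschitz, $J_Y \geq c$ almost everywhere, and the fibres of $Y$ have at most $2^{m-2}$ points. Define
\[
H_t(\xi) = Y\bigl(\Phi_t(\pi(\xi_1, \xi_2)), \xi''\bigr).
\]
This is a Lipschitz homotopy from $Z$ to $Z \circ W$. Property (H1) follows from the chain rule, since the $\Phi_t$ are orientation preserving and uniformly bilipschitz. Property (H2) holds because $\pi$ is at most two-to-one.

If $m$ is even, then the simultaneous sign change of all coordinates of $\xi''$ belongs to $\cG$. Thus $Y$ is even in $\xi''$, and $H_t$ is even. If $m = 2$, then $Y$ is injective. This proves (H3).
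\end{proof}

\section{Proof of Theorem \ref{thm:construction}}\label{sect:construction}

\begin{customthm}{\ref{thm:construction}}
Let $\Gamma \leqslant E(n)$ be an orientation preserving, badly approximable group of dimension $n-2$ with axis $V$. Then there is a $\Gamma$-automorphic quasiregular map $f \colon \R^n \to \R^n$ with $N(f, \R^n/\Gamma) \leq 2^{n-2}$ and $\abs{f(x)} = \exp(d(x,V)^{(n-2)/(n-1)})$ for $d(x,V) \geq 1$. If $n = 3$ and $\Gamma$ is not abelian, then $f$ is strongly automorphic.
\end{customthm}

\begin{proof}
We use the notation of Section \ref{subsect:bad}, in the coordinates of Lemma \ref{lem:structure}.

\emph{Step 1: coordinates on the quotient.} For $x = (v, re^{i\phi})$, let $\xi = (\xi', \xi_m) \in \T^m$ be the class of $P^{-1}(v, \phi)$, and define $\Theta \colon \R^n \to \T^k \times \C$ by $\Theta(x) = (\xi', r e^{2\pi i \xi_m})$. By \eqref{eq:P},
\[
\Theta(v,z) = \Bigl( S^{-1}v, \; e^{-iq\,\vartheta \cdot S^{-1}v} \frac{z^q}{\abs{z}^{q-1}} \Bigr),
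\]
where the second component is $0$ for $z = 0$. This map is Lipschitz on $\{r \leq 1\}$, and its Jacobian equals $q/\det S > 0$ almost everywhere. Since $\Lambda = P\Z^m$, its fibres are the $\Gamma_0$-orbits. The map $\iota$ preserves $r$ and replaces $\xi$ by $-\xi$.

\emph{Step 2: definition of $f$.} For $r \leq 1$, put $f(x) = e\,F(\Theta(x))$, where $e = \exp(1)$. For $r \geq 1$, let $s = r^{(m-1)/m}$. On the layer $r_j \leq r \leq r_{j+1}$ we have $j \leq s \leq j+1$, and we put
\[
f(x) = e^{s} \, H^{W_j}(U_j \xi, s - j).
\]
Here $U_j$ and $W_j$ come from Lemma \ref{lem:bases}, and one homotopy $H^W$ is fixed for each of the finitely many values of $W_j$. At $r = 1$ both formulas give $eZ(\xi)$, as $U_1 = \id$. At $r = r_{j+1}$, the formulas of adjacent layers agree, because
\[
H^{W_j}(U_j\xi, 1) = Z(W_j U_j \xi) = Z(U_{j+1}\xi) = H^{W_{j+1}}(U_{j+1}\xi, 0).
\]
Hence $f$ is locally Lipschitz and $\Gamma_0$-automorphic, and $\abs{f}$ has the stated value. If $\Gamma \neq \Gamma_0$, then $m$ is even. In that case $-\id \in \cG$ and (H3) give $f \circ \iota = f$. So $f$ is $\Gamma$-automorphic in both cases.

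\emph{Step 3: distortion.} On $\{r \leq 1\}$, the map $f$ is Lipschitz with Jacobian bounded below by a positive constant, so its distortion is bounded there.

On the $j$th layer, use the local coordinates $\eta = U_j\xi$ and $t = s - j$. Since $\dd r = \frac{m}{m-1} r^{1/m} \dd t$, the Euclidean metric becomes
\[
\abs{\dd v}^2 + r^2 \dd\phi^2 + \dd r^2 = r^{2/m} \Bigl( \abs{P_r U_j^{-1} \dd\eta}^2 + \bigl(\tfrac{m}{m-1}\bigr)^2 \dd t^2 \Bigr).
\]
By Lemma \ref{lem:bases}(1), the expression in parentheses is comparable to $\abs{\dd\eta}^2 + \dd t^2$, uniformly in $j$. Thus the coordinate change has uniformly bounded distortion. It preserves orientation when $\T^m \times [0,1]$ is oriented with $t$ as the outward direction, since $J_\Theta > 0$ and $\det U_j = 1$.

In these coordinates, $f$ is the constant $e^j$ times the Lipschitz map
\[
(\eta, t) \mapsto e^t H^{W_j}(\eta, t).
\]
As $H^{W_j}$ takes values in the unit sphere, the Jacobian of this map is $e^{nt} J_{H^{W_j}_t}(\eta)$. By (H1) and Fubini's theorem, it is bounded below by a positive constant almost everywhere. Only finitely many such maps occur, so the distortion of $f$ is bounded independently of $j$. Hence $f$ is quasiregular.

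\emph{Step 4: fibres.} A value of norm at most $e$ is taken only in $\{r \leq 1\}$, where the fibres of $f$ correspond under $\Theta$ to $\cG$-orbits. A value of larger norm is taken on a single level of $r$, where (H2) applies. In either case, the fibre consists of at most $2^{m-1} = 2^{n-2}$ orbits of $\Gamma_0$.

If $n = 3$, then $\cG = \{\pm \id\}$, and by (H3) each fibre has the form $\Gamma_0 x \cup \Gamma_0 \iota(x)$. By Lemma \ref{lem:structure}, this is one $\Gamma$-orbit when $\Gamma$ is not abelian.
\end{proof}

\section{Proofs of Theorem \ref{thm:classification} and Corollary \ref{cor:strong}}\label{sect:classification}

The remaining existence statement comes from the classical constructions of Alexander \cite{Alexander1920} and Zorich \cite{Zorich}; compare \cite{MartioSrebro}. We include the argument so that groups with torsion are covered.

\begin{lemma}\label{lem:classical}
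If $\Gamma \leqslant E(n)$ is discrete and orientation preserving, and $k = \dim \Gamma \in \{0, n-1, n\}$, then statement \textup{(2)} of Theorem \ref{thm:classification} holds.
\end{lemma}

\begin{proof}
For $k \geq n-1$, let $X = V$, with the Voronoi decomposition of a $\Gamma$-orbit in $V$. For $k = 0$, let $X$ be the boundary complex of a $\Gamma$-invariant convex polytope with $0$ in its interior. Write $d = \dim X$. Take the barycentric subdivision, and label each vertex by the dimension of the corresponding cell. This labelled triangulation is $\Gamma$-invariant and has finitely many orbits of simplices.

Map each $d$-simplex affinely onto a model simplex according to the labels, and then onto the upper hemisphere of $\S^d$ by a fixed bilipschitz map. On the simplices where the result reverses orientation, compose with the equatorial reflection $\sigma$. We obtain a Lipschitz map $Y \colon X \to \S^d$ that is injective on each simplex and has Jacobian bounded below by a positive constant almost everywhere. Moreover, $Y \circ \gamma$ equals $Y$ if $\gamma$ preserves the orientation of $X$, and $\sigma \circ Y$ otherwise.

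If $k = n$, take $f = Y$. If $k = 0$, take $f(tx) = tY(x)$ for $x \in X$ and $t \geq 0$. If $k = n-1$, write $\R^n = V \times \R$ and let $g(v,t) = e^t Y(v)$. With suitable orientations of $X$, all three maps are quasiregular, and each fibre meets a bounded number of orbits. The first two maps are automorphic.

In the last case, an element $\gamma$ reverses the orientation of $V$ exactly when it changes the sign of $t$. So $g \circ \gamma$ equals $g$ or $\mu \circ g$, where $\mu(y) = \sigma(y)/\abs{y}^2$. Under stereographic projection, $\mu$ is a half-turn of $\S^n$ about an $(n-2)$-sphere. Composing $g$ with the two-fold winding map about this sphere gives the required $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Clearly (2) implies (1). Assume (1). If some $\gamma \in \Gamma$ reversed orientation, then $J_f \circ \gamma = -J_f$ almost everywhere, which would force $f$ to be constant. Corollary \ref{cor:rates}(2) excludes $1 \leq \dim \Gamma \leq n-3$, and Corollary \ref{cor:rates}(3) shows that $\Gamma$ is badly approximable if $\dim \Gamma = n-2$. Thus (3) holds. Finally, (3) implies (2) by Lemma \ref{lem:classical} and Theorem \ref{thm:construction}, after embedding $\R^n$ conformally into $\S^n$.
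\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strong}]
Sufficiency is part of Theorem \ref{thm:construction}. Conversely, let $f \colon \R^n \to M$ be strongly automorphic and quasiregular, with $M$ closed. By Theorem \ref{thm:classification}, $\Gamma$ is orientation preserving and badly approximable of dimension $n-2$. Since $f$ is open, it induces a homeomorphism of $\R^n/\Gamma$ onto $f(\R^n)$. The complement of $f(\R^n)$ in $M$ is finite by the Picard theorem of Holopainen and Rickman \cite{HolopainenRickman}.

By Lemma \ref{lem:structure} and Step 1 of Section \ref{sect:construction}, the space $\R^n/\Gamma$ has one end, with neighbourhoods $X \times (r, \infty)$. Here $X = \T^m$ if $\Gamma$ is abelian, and $X = \T^m/\{\pm \id\}$ otherwise. So $f$ omits exactly one point, and the end also has a basis of neighbourhoods that are punctured balls. Taking the direct limit of cohomology over neighbourhoods of the end gives $H^*(X; \Q) \cong H^*(\S^m; \Q)$.

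Since $H^1(\T^m; \Q) \neq 0$ and $m \geq 2$, the group $\Gamma$ is not abelian. Then $H^2(X; \Q)$ is the part of $H^2(\T^m; \Q)$ fixed by $-\id$, which is all of it. Hence $H^2(\S^m; \Q) \neq 0$, so $m = 2$ and $n = 3$.
\end{proof}

\end{document}
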